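\documentclass{amsart}
\usepackage{amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathsf N}
\newcommand{\Sol}{\mathsf S}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Fully discrete stochastic maximal regularity on changing meshes}
\author{Claude}
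\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove fully discrete stochastic maximal $L^p$-regularity, with the maximal estimate in the trace space, for finite element schemes whose mesh changes in time. Successive meshes need not be nested and may depend on the past of the noise. For meshes of size $h$ we determine how often they may change: a time of order $h^2$ between changes is sufficient, and for $p>2$ it is in general necessary. The result holds on $C^1$ domains in every dimension $d\ge2$, for every polynomial degree, and for random coefficients that are VMO in space and have no regularity in time. Transport noise is allowed under a moment condition which is necessary when $p\ge q$. On a fixed mesh and without transport noise, no relation between $h$ and the time step is required.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of nonlinear parabolic stochastic partial differential equations rests on one linear estimate, stochastic maximal $L^p$-regularity (SMR); see \cite{Kry99,NVW}. For the Dirichlet problem
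\begin{equation}\label{spde}
du-\nabla\cdot(a\nabla u)\,dt=f\,dt+(\sigma\cdot\nabla u+g)\,dW\quad\text{in }(0,T)\times\O,\qquad u(0)=0,
\end{equation}
it bounds $\nabla u$ in $L^p(\Omega\times(0,T);L^q)$ by the natural norms of $f$ and $g$. It comes with a \emph{maximal estimate} for the paths of $u$ in a real interpolation space.

Discrete versions have been developed for $\sigma=0$ and deterministic, time-independent $a$. In space, Li and Zhou \cite{LZ1} treated the finite element Laplacian on smooth convex domains, and Bai, Cui and Li \cite{BCL} treated it on convex polygons and polyhedra. In time, Li and Xie \cite{LX} treated the implicit Euler method. Evangelopoulos-Ntemiris and Veraar \cite{EV} covered a large class of one-step methods and proved the sharp maximal estimate. A fully discrete estimate for the Laplacian appears in \cite{LZ2}. The closest predecessor of this paper is the theorem of Evangelopoulos-Ntemiris \cite[Theorem 1.4]{EN}. It gives both fully discrete estimates for linear elements on convex $C^2$ domains in $\R^3$, under hypotheses that are verified there for Lipschitz coefficients.

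These results concern a single mesh, and their proofs represent the solution as a convolution generated by a single operator. Adaptive computations change the mesh, which leads to schemes of the form
\begin{equation}\label{scheme}
U_{n+1}=r(\tau A_{n+1})P_{n+1}\Big(U_n+\int_{I_n}f\,dt+\int_{I_n}(\sigma^n\cdot\nabla U_n+g)\,dW\Big),\qquad U_0=0.
\end{equation}
Here $I_n$ is the $n$th time step, and $A_n$ and $P_n$ are the discrete operator and the $L^2$-projection on the $n$th mesh. The projections do no harm to the energy estimate. They are not contractions in the other norms involved, however, and their number is unbounded. Dupont \cite{Dup} showed that frequent mesh changes can destroy convergence, and restrictions of the type $h^2\lesssim\tau$ occur in the error analysis of Eriksson and Johnson \cite{EJ}.

We find the condition on the frequency of mesh changes under which \eqref{scheme} has SMR. The proof uses no $H^\infty$-calculus for the discrete operators, so it also allows random, time-dependent coefficients and transport noise. For earlier discrete results on such equations, see \cite{GM} in the Hilbert space setting and \cite{LS} for deterministic non-autonomous problems.

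\subsection{Main results}

Let $\O\subset\R^d$, $d\ge2$, be a bounded $C^1$ domain. Fix a degree $k\ge1$ and a constant $C_0$. A \emph{mesh of size $h$} is a finite conforming family of closed simplices in $\overline\O$, each of diameter at most $h$ and inradius at least $h/C_0$, which covers all points of $\O$ at distance more than $C_0h$ from $\partial\O$. The space $S_h$ consists of the continuous functions on $\R^d$ that are polynomials of degree at most $k$ on each simplex and vanish outside the simplices. The $L^2$-projection $P_h$ onto $S_h$ extends by duality to $W^{-1,q}$.

Fix $\eta>0$, $\theta\in[0,1)$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$. Let $W$ be a cylindrical Brownian motion in a separable Hilbert space $H$ with respect to a filtration $(\F_t)$. Let $\mathcal C$ be the class of pairs $a\colon\R^d\to\R^{d\times d}_{\rm sym}$, $\sigma\colon\R^d\to H^d$ such that
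\begin{gather*}
\eta|\xi|^2\le a\xi\cdot\xi\le\eta^{-1}|\xi|^2,\qquad \tfrac12\|\sigma\cdot\xi\|_H^2\le\theta\,a\xi\cdot\xi\quad(\xi\in\R^d),\qquad \sigma\cdot\mathbf n=0\ \text{on }\partial\O,\\
\frac1{|B|}\int_B|a-a_B|\le\varpi(\operatorname{diam}B)\ \text{ for all balls }B,\qquad\|\sigma(x)-\sigma(y)\|\le\varpi(|x-y|).
\end{gather*}
Here $a_B$ is the mean of $a$ over $B$ and $\mathbf n$ is the unit normal. We write $\A u=-\nabla\cdot(a\nabla u)$, $\B u=\sigma\cdot\nabla u$ and $A_h=P_h\A|_{S_h}$.

Let $T=N\tau$, $t_n=n\tau$ and $I_n=(t_n,t_{n+1}]$. The ingredients of \eqref{scheme} are as follows.
\begin{itemize}
\item $(a^n,\sigma^n)$ is an $\F_{t_n}$-measurable random field with values in $\mathcal C$. For instance, one may average progressively measurable coefficients over $I_{n-1}$, as in \cite{GM}.
\item $\mathcal K_{n+1}$ is an $\F_{t_n}$-measurable mesh of size $h_{n+1}$, taking countably many values, and $\mathcal K_0=\mathcal K_1$. The symbols $S_n,P_n,\A_n,\B_n,A_n$ refer to $\mathcal K_n$ and $(a^n,\sigma^n)$.
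\item Either $r(z)=e^{-z}$, or $r$ is a real rational function with $|r|\le1$ on $\{\Re z\ge0\}$, $r(z)=1-z+O(z^2)$ at $0$, and $r(\infty)=0$.
\end{itemize}

We call $(p,q)$ \emph{admissible} if $2<p<\infty$ and $2\le q<\infty$, or if $p=q=2$. The trace space is $\Tr=(L^q,W^{1,q}_0)_{1-2/p,p}$, understood as $L^2$ if $p=2$. With a standard Gaussian variable $\gamma$, put
\[
\Gamma_{m,\theta}(\lambda)=r(\lambda)^2\,\|1+2\theta\lambda\gamma^2\|_{L^{m/2}(\Omega)}.
\]

\begin{assumption}\label{ass}
There are $M\ge1$ and $\bar\lambda\in(0,\infty]$ with the following properties.
\begin{enumerate}
\item[(i)] (Mesh changes) There are a number $\ell>0$ and a deterministic set $\M$ of indices such that $\ell/M\le\max\{h_n,\sqrt\tau\}\le\ell$ for all $n$, and $\mathcal K_{n+1}=\mathcal K_n$ for $n\notin\M$. Every interval of length $\ell^2$ contains at most $M$ of the times $t_n$, $n\in\M$.
\item[(ii)] (Transport noise) The eigenvalues of all $\tau A_n$ are at most $\bar\lambda$, and $\Gamma_{m,\theta}(\lambda)<1$ for all real $\lambda\in(0,\bar\lambda]$, where $m=\max\{p,q\}$.
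\end{enumerate}
\end{assumption}

\begin{remark}
(1) A fixed mesh satisfies (i) for all $h$ and $\tau$. If $h_n^2\le C\tau$ for some constant $C$, however large, then (i) holds with $\ell\eqsim\sqrt\tau$. In that case each step may use a new mesh, unrelated to the others even in size. Meshes of a common size $h$ satisfy (i) if consecutive changes are at least $ch^2$ apart, for any $c>0$.

(2) Without transport noise we take $\theta=0$. Then (ii) holds with $\bar\lambda=\infty$, by the maximum principle for $r$. In general, locally uniformly in $(m,\theta)$, we have $\Gamma_{m,\theta}(\lambda)=1-2(1-\theta)\lambda+O(\lambda^2)$ at $0$ and $\Gamma_{m,\theta}(\lambda)=O(1/\lambda)$ at infinity. Thus (ii) holds for all step sizes if $\theta$ is small, and for any given $\theta<1$ if $\tau/h_n^2$ is small. By these expansions and compactness, (ii) also gives $m_1>m$, $\theta_1>\theta$ and $c_*>0$ with
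\begin{equation}\label{stab}
\Gamma_{m_1,\theta_1}(\lambda)\le(1+c_*\lambda)^{-1},\qquad0\le\lambda\le\bar\lambda.
\end{equation}
Note that $\Gamma_{m,\theta}$ increases with $m$ and $\theta$.
\end{remark}

\begin{theorem}[Fully discrete SMR on changing meshes]\label{main}
Let $(p,q)$ be admissible and let Assumption \ref{ass} hold. Then, for all progressively measurable $f$ and $g$, the solution of \eqref{scheme} satisfies
\begin{equation}\label{est}
\begin{aligned}
\Big(\E\max_{n\le N}\|U_n\|_{\Tr}^p\Big)^{1/p}&+\Big(\E\sum_{n=1}^N\tau\|\nabla U_n\|_{L^q}^p\Big)^{1/p}\\
&\le C\|f\|_{L^p(\Omega\times(0,T);W^{-1,q})}+C\|g\|_{L^p(\Omega\times(0,T);L^q(\O;H))}.
\end{aligned}
\end{equation}
The constant depends only on $\O,p,q,r,k,C_0,\eta,\theta,\varpi,M,\bar\lambda$ and an upper bound for $T$. If all $\sigma^n$ are divergence free in $\O$, it does not depend on $T$, and \eqref{est} holds also for $T=\infty$.
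\end{theorem}

Take $d=3$, $k=1$, a convex $C^2$ domain, one mesh, one Lipschitz matrix $a$, and $\sigma=f=0$. With the norm equivalences of \cite{EN}, this special case is \cite[Theorem 1.4]{EN} for Lipschitz coefficients.

One would like \eqref{est} to hold for arbitrary mesh changes and for every $\theta<1$. Both statements are false.

\begin{theorem}[Sharpness]\label{sharp}
Let $p>2$, $q\ge2$, $a=I$ and $f=0$. Fix $T$, and let $C_0$ be large enough in terms of $d$.
\begin{enumerate}
\item[(i)] Let $k=1$ and $\sigma=0$. There is $c>0$ with the following property. Let $h\le c$, and let $\Delta\le ch^2$ be a multiple of $\tau$. Then there are deterministic meshes of size $h$, changing only at multiples of $\Delta$, for which the constant in \eqref{est} is at least
\[
c\,\min\big\{(h^2/\Delta)^{1/4},\,h^{-1}\big\}^{1-2/p}.
\]
\item[(ii)] Let $H=\R$, and let $\sigma\in C_c^\infty(\O;\R^d)$ satisfy $\max|\sigma|^2=2\theta$. If \eqref{est} holds on fixed meshes uniformly in $h$ and $\tau$, then $\Gamma_{p,\theta}(\lambda)<1$ for all $\lambda>0$.
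\end{enumerate}
\end{theorem}

Consider linear elements on meshes of size $h\to0$ that may change at the multiples of $\Delta$, with $\sigma=0$ and $p>2$. The two theorems show that \eqref{est} is uniform over all such mesh sequences \emph{if and only if} $\Delta\gtrsim h^2$. Likewise, Assumption \ref{ass}(ii) with $\bar\lambda=\infty$ is the exact condition on $\theta$ for unrestricted step sizes when $p\ge q$.

We do not determine the exact condition on $\theta$ for $q>p$, nor whether the lower bound on $\max\{h_n,\sqrt\tau\}$ can be dropped. We also do not treat the lower-order terms of \cite[Section 4]{EN}.

\subsection*{Overview}
We damp the scheme at rate $(K\ell)^{-2}$. Weighted energy estimates bound the damped scheme by a power of $K$. The difference between the undamped and damped schemes is approximated by the continuous equation, with a relative error that is a negative power of $K$. Interpolation lets the second power beat the first for exponents slightly beyond those already reached, and finitely many repetitions give the theorem. Borrowing regularity from a limit equation above a microscopic scale is an idea of Avellaneda and Lin \cite{AL}.

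Section \ref{sec:prel} contains the finite element tools and the continuous theory. Section \ref{sec:res} applies the method to the resolvent of $A_h$. Sections \ref{sec:smr} and \ref{sec:sharp} prove Theorems \ref{main} and \ref{sharp}.

\subsection*{Notation}
We write $\|u\|_{1,q}=\|\nabla u\|_{L^q}$ and $\|u\|_{0,q}=\|u\|_{L^q}$. The norm $\|f\|_{-1,q}$ is the least $\|F\|_{L^q}$ with $f=\nabla\cdot F$. For functions, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. The same symbols are used for $H$-valued functions, and spaces are complexified when necessary. We denote by $\LL^p(X)$ the progressively measurable part of $L^p(\Omega\times(0,T);X)$, and by $\|(f,g)\|_{p,q}$ the sum of the two norms on the right of \eqref{est}.

\section{Preliminaries}\label{sec:prel}

\subsection{Function spaces and coefficients}
On a bounded Lipschitz domain, $W^{1,q}_0$ and $W^{-1,q}$ are complex interpolation scales in $q\in(1,\infty)$, and $[L^2,H^2_0]_{1/2}=H^1_0$; see \cite[Section 2]{JK}. Let $\Lambda$ be the fourth root of the self-adjoint operator given by the form $\|\nabla^2u\|^2$ on $H_0^2$. Then $D(\Lambda^2)=H^2_0$, $D(\Lambda)=H^1_0$, and $\|\Lambda^ju\|\eqsim\|u\|_{j,2}$ for $j=-1,0,1$.

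Let $b$ be $a$ or $\sigma$, and let $b_L$ be its mollification at scale $L$. The bounded function $|b-b_L|$ has mean at most $C\varpi(CL)$ on cubes of side $L$. The H\"older and Sobolev inequalities on these cubes give
\begin{equation}\label{vmo}
|b_L|+L|\nabla b_L|\le C,\qquad\|(b-b_L)u\|_{0,q}\le\eps_q(L)\big(\|u\|_{0,q}+L\|u\|_{1,q}\big)
\end{equation}
for $u\in W_0^{1,q}$, where $\eps_q(0+)=0$ uniformly on $\mathcal C$. Replacing $\sigma$ by $\sigma_L$ and integrating by parts also gives, for every $\delta>0$,
\begin{equation}\label{skew}
\|(\B u,u)\|_H\le\delta\|\nabla u\|\|u\|+C_\delta\|u\|^2\qquad\text{for real }u\in H^1_0.
\end{equation}
The left side vanishes if $\sigma$ is divergence free.

\subsection{Finite elements}
A \emph{$\kappa$-weight} is a positive function $\rho$ on $\R^d$ such that $\log\rho$ is Lipschitz with constant $\kappa$. For $q\ge2$ put
\[
\rho_y(x)=e^{-\kappa|x-y|},\qquad|v|_\kappa=\kappa^{d/2}\Big(\int_{\R^d}\|\rho_yv\|^q\,dy\Big)^{1/q}.
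\]
Young's inequality and the local inverse estimate give
\begin{equation}\label{amalgam}
|u|_\kappa\le C\|u\|_{0,q},\qquad\|v\|_{0,q}\le C(\kappa h)^{-d/2}|v|_\kappa.
\end{equation}
Here $u\in L^q$, $\kappa h\le1$, and $v$ is piecewise polynomial of degree at most $k$ on a mesh of size $h$.

\begin{lemma}\label{weighted}
There is $c_0\in(0,1]$ with the following property. Let $\Re\zeta\ge0$, $\zeta\ne0$, and let $\rho$ be a $\kappa$-weight with $\kappa\le c_0\min\{h^{-1},|\zeta|^{1/2}\}$. If $(\zeta+A_h)v=P_h(f+\nabla\cdot F)$, then
\[
|\zeta|^{1/2}\|\rho v\|+\|\rho\nabla v\|\le C\big(|\zeta|^{-1/2}\|\rho f\|+\|\rho F\|\big).
\]
Moreover, $\|\rho P_hf\|\le C\|\rho f\|$ whenever $\kappa\le c_0/h$.
\end{lemma}

\begin{proof}
Let $\psi\in S_h$ be the Lagrange interpolant of $\rho^2v$. Comparing $\rho^2$ with a constant on each simplex gives the usual superapproximation bound
\[
\|\rho^{-1}(\psi-\rho^2v)\|+h\|\rho^{-1}(\nabla\psi-\rho^2\nabla v)\|\le C\kappa h\|\rho v\|.
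\]
Test the equation with $\psi$. Since $\Re\zeta\ge0$, the quantity $|\zeta|\|\rho v\|^2+\|\rho\nabla v\|^2$ is at most a constant times
\[
\kappa h|\zeta|\|\rho v\|^2+\kappa\|\rho\nabla v\|\|\rho v\|+\|\rho f\|\|\rho v\|+\|\rho F\|(\|\rho\nabla v\|+\kappa\|\rho v\|).
\]
For small $c_0$ the first claim follows by absorption. For the second, take $F=0$ and let $\zeta\to+\infty$.
\end{proof}

The next estimates are classical; cf.\ \cite{DDW}.

\begin{lemma}\label{proj}
For $1<q<\infty$ and integers $-1\le i\le j\le1$,
\[
\|P_hu\|_{j,q}\le Ch^{i-j}\|u\|_{i,q},\qquad\|(1-P_h)u\|_{i,q}\le Ch^{j-i}\|u\|_{j,q}.
\]
Also $\|(1-P_h)u\|_{i,2}\le Ch^{2-i}\|\Lambda^2u\|$ for $u\in H^2_0$.
\end{lemma}

\begin{proof}
Lemma \ref{weighted}, \eqref{amalgam} and duality show that $P_h$ is bounded on $L^q$. Let $u\in W_0^{j,q}$, $j\in\{1,2\}$. Extend $u$ by zero, mollify at scale $h$, interpolate, and set the nodal values on the boundary of the triangulated region to zero. Near that boundary, and on the uncovered part of $\O$, Poincar\'e's inequality applies, because $u$ vanishes on a fixed fraction of a ball of radius $Ch$. With the Bramble--Hilbert lemma we obtain $v\in S_h$ such that
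\[
\|u-v\|_{0,q}+h\|u-v\|_{1,q}\le Ch^j\|\nabla^ju\|_{0,q}.
\]
Together with the inverse estimate, this proves all claims with $i\ge0$. Those with $j\le0$ follow by duality. The rest follow by composition, since $P_h$ and $1-P_h$ are idempotent.
\end{proof}

For $\delta>0$, let $J_\delta$ be the projection for the auxiliary mesh formed by those simplices of the Kuhn triangulation of $d^{-1/2}\delta\Z^d$ that lie in $\overline\O$. Both lemmas apply to $J_\delta$, also if this mesh is empty. In particular, $L^q$ is of class $1/2$ between $W^{-1,q}$ and $W_0^{1,q}$. By reiteration,
\begin{equation}\label{trace}
\Tr=(W^{-1,q},W_0^{1,q})_{1-1/p,p}.
\end{equation}

\subsection{Stochastic maximal regularity}
Let $(p,q)$ be admissible. We use the Burkholder--Davis--Gundy (BDG) inequality $\E\sup_t\|\int_0^tg\,dW\|_{0,q}^p\le C\E(\int\|g\|_{0,q}^2\,dt)^{p/2}$ and the following two known results. Their constants do not depend on $T$, and Sobolev norms on unbounded sets are inhomogeneous.
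\begin{enumerate}
\item[(R1)] Let $G$ be $\R^d$ or a half-space. The solution of $dz+(1-\nabla\cdot\nabla)z\,dt=g\,dW$ with zero initial and boundary values is bounded in $\LL^p(W_0^{1,q}(G))$ and in $L^p(\Omega;C([0,T];\Tr(G)))$ by $C\|g\|_{\LL^p(L^q(G;H))}$. See \cite[Theorems 1.1 and 1.2]{NVW}; for $p=2$ this is the energy estimate.
\item[(R2)] Let $G$ be $\R^d$, a half-space or $\O$. Let $a(t,x)$ be measurable, and elliptic and VMO in $x$ as above, uniformly in $t$. There are $\lambda$ and $C$, depending only on $G,p,q,\eta,\varpi$, such that $u'+\lambda u+\A u=f$, $u(0)=0$, has a unique solution in $L^p(0,T;W^{1,q}_0(G))$, of norm at most $C\|f\|_{L^p(0,T;W^{-1,q}(G))}$. See \cite{CK}.
\end{enumerate}

\begin{lemma}\label{lift}
For each $g$ there is $z$ with $z(0)=0$, $dz=f_0\,dt+g\,dW$ and
\[
\|z\|_{\LL^p(W_0^{1,q})}+\|(f_0,0)\|_{p,q}\le C\|(0,g)\|_{p,q}.
\]
Every $u$ with $u(0)=0$ and $du=f\,dt+g\,dW$ satisfies
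\[
\big(\E\sup_t\|u(t)\|_\Tr^p\big)^{1/p}\le C\big(\|u\|_{\LL^p(W_0^{1,q})}+\|(f,g)\|_{p,q}\big).
\]
The constants do not depend on $T$.
\end{lemma}

\begin{proof}
Take smooth cutoffs with $\sum\phi_i^2=1$ on $\overline\O$, subordinate to volume-preserving charts that flatten the boundary. Apply (R1) to $\phi_ig$ in the $i$th chart to get $z_i$, and put $z=\sum\phi_iz_i$. This proves the first claim and the maximal estimate for $z$. By \eqref{trace}, the deterministic trace theorem applies pathwise to $u-z$.
\end{proof}

For $\mu\ge0$ and progressively measurable coefficients with values in $\mathcal C$, consider
\begin{equation}\label{damped}
du+(\mu+\A)u\,dt=f\,dt+(\B u+g)\,dW,\qquad u(0)=0.
\end{equation}
Since $\theta<1$, we have
\begin{equation}\label{coercive}
2\Re\langle\A u,u\rangle-\|\B u\|^2\ge c\|\Lambda u\|^2.
\end{equation}
Hence \eqref{damped} has a unique variational solution. The next proposition follows by Krylov's method \cite{Kry99}. The tangency condition on $\sigma$ is that of \cite{Du}.

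\begin{proposition}\label{cont}
The solution of \eqref{damped} satisfies $\|u\|_{\LL^p(W_0^{1,q})}\le C\|(f,g)\|_{p,q}$, uniformly in $\mu\ge0$. If $\sigma$ is divergence free, $C$ does not depend on $T$. Moreover, uniformly on $\mathcal C$,
\begin{equation}\label{contres}
\|(\zeta+\A)^{-1}f\|_{1,q}\le C\|f\|_{-1,q},\qquad\Re\zeta\ge0.
\end{equation}
\end{proposition}

\begin{proof}
First let $\mu=0$ and assume $u\in\LL^p(W_0^{1,q})$. We claim that, with $C$ independent of $T$,
\begin{equation}\label{apriori}
\|u\|_{\LL^p(W_0^{1,q})}\le C\|(f,g)\|_{p,q}+C\|u\|_{\LL^p(L^q)}.
\end{equation}

\emph{Step 1: flat case.} Suppose that the domain is $\R^d$ or a half-space, and that $\sigma$ is tangential and independent of $x$. Write $\bar u(t,x)=u(t,x-\int_0^t\sigma\,dW)$, and similarly for other functions. This translation preserves the domain and all norms. The It\^o--Wentzell formula \cite{Kry11}, applied after a cutoff in the normal variable, gives
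\[
d\bar u=\big(\nabla\cdot(\hat a\nabla\bar u)+\bar f-\nabla\cdot(\sigma,\bar g)_H\big)dt+\bar g\,dW,\qquad\hat a_{ij}=\bar a_{ij}-\tfrac12(\sigma_i,\sigma_j)_H.
\]
The matrix $\hat a$ is uniformly elliptic and VMO. Subtracting the process in (R1) with datum $\bar g$ and applying (R2) pathwise proves \eqref{apriori}.

\emph{Step 2: localization.} Fix $x_0\in\overline\O$. If $x_0\in\partial\O$, flatten the boundary by a volume-preserving $C^1$ map. This preserves the hypotheses, with other $\eta$ and $\varpi$. In a fixed ball about $x_0$, the pair $(a,\sigma(\cdot,x_0))$ is parabolic with constant $(1+\theta)/2$. Outside a smaller ball we interpolate $a$ to a large multiple of $I$.

Apply Step 1 to $\phi u$, where the cutoff $\phi$ has such small support that $(\sigma-\sigma(\cdot,x_0))\cdot\nabla(\phi u)$ can be absorbed. All commutators are bounded by $C\|u\|_{0,q}$, except $a\nabla u\cdot\nabla\phi$. By \eqref{vmo} with exponent $q'$ and integration by parts, its $W^{-1,q}$-norm is at most $\delta\|u\|_{1,q}+C_\delta\|u\|_{0,q}$ for every $\delta>0$. A finite partition of unity now gives \eqref{apriori} on $\O$.

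\emph{Step 3: conclusion.} By Ehrling's lemma, $L^q$ may be replaced by $L^2$ in the last term of \eqref{apriori}. It\^o's formula, \eqref{coercive}, \eqref{skew} and Poincar\'e's inequality give
\[
\frac d{dt}\E\|u\|^p\le(C_1-c)\E\|u\|^p+C\E\big(\|f\|_{-1,2}^p+\|g\|^p\big),
\]
with $C_1=0$ if $\sigma$ is divergence free. Gronwall's lemma removes that last term. For $\sigma=0$, a solution in $\LL^p(W_0^{1,q})$ exists by Lemma \ref{lift} and (R2). The method of continuity along $(a,t\sigma)$, $0\le t\le1$, gives one in general, and it is the variational solution.

For $\mu>0$, apply the $p$th power of the estimate to $e^{\mu\,\cdot}u$ on $(0,t\wedge T)$, and integrate against $p\mu e^{-p\mu t}dt$ over $(0,\infty)$.

Finally, take $a$ constant in time, $\sigma=g=0$, $\mu=\Re\zeta$ and the datum $e^{it\Im\zeta}f$. Then $e^{-it\Im\zeta}u(t)\to(\zeta+\A)^{-1}f$ in $H_0^1$ as $t\to\infty$, while $T^{-1}\int_0^T\|u\|_{1,q}^p\,dt\le C\|f\|_{-1,q}^p$ for all $T$. Fatou's lemma gives \eqref{contres}.
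\end{proof}

The next lemma says that the effect of damping at rate $L^{-2}$ is small at lengths much shorter than $L$. Its proof adapts \v Sne\u{\i}berg's perturbation argument \cite{Sn}.

\begin{lemma}\label{reg}
There are $s\in(0,1]$, $C$ and positive numbers $\ell_0(K)$ with the following property. Let $K\ge1$, $\ell\le\ell_0(K)$, $\mu=(K\ell)^{-2}$ and $\Theta=\min\{1,\ell\Lambda\}$.
\begin{enumerate}
\item[(i)] If $\Re\zeta\ge0$, $v=(\zeta+\mu+\A)^{-1}f$ and $y=(\zeta+\A)^{-1}f-v$, then $\|\Theta y\|_{1,2}\le CK^{-s}\|f\|_{-1,2}$.
\item[(ii)] Let $v$ solve \eqref{damped}, let $u$ solve it with $0$ in place of $\mu$, and put $y=u-v$. Then
\[
\|\Theta y\|_{\LL^2(H_0^1)}+\|(\Theta\A y,\Theta\B y)\|_{2,2}+\|\mu\Theta v\|_{\LL^2(H^{-1})}\le CK^{-s}\|(f,g)\|_{2,2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $L=K\ell$ and $\Xi=\min\{K,\max\{1,L\Lambda\}\}$. Splitting the spectrum of $\Lambda$ at $1/\ell$ shows that
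\[
\|\Xi x\|\eqsim\inf\{K\|x_0\|+\|x_1\|+L\|\nabla x_1\|:x=x_0+x_1,\ x_1\in H_0^1\}.
\]
Thus $\|\Xi X\Xi^{-1}\|\le C$ if $X$ is bounded on both $L^2$ and $H_0^1$. This applies to $\partial_j\Lambda^{-1}$ and its adjoint. The same bound holds for multiplication by $b\in\{a,\sigma\}$ and its adjoint, provided $K\eps_2(L)\le1$. To see this, use \eqref{vmo} and write $bx=(bx_0+(b-b_L)x_1)+b_Lx_1$. We choose $\ell_0(K)$ so that this proviso holds.

Let $X$ be $\Lambda^{-1}\A\Lambda^{-1}$ or $\B\Lambda^{-1}$. By the three lines theorem, $\|\Xi^zX\Xi^{-z}\|\le C$ for $|\Re z|\le1$. The Schwarz lemma gives $\|\Xi^sX\Xi^{-s}-X\|\le Cs$. By \eqref{coercive}, we can therefore fix $s$, independently of $K$, so that
\begin{equation}\label{twisted}
2\Re\langle\A x,\Xi^{2s}x\rangle-\|\Xi^s\B x\|^2\ge c\|\Xi^s\Lambda x\|^2,\qquad\|\Xi^s\Lambda^{-1}\A x\|+\|\Xi^s\B x\|\le C\|\Xi^s\Lambda x\|.
\end{equation}

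In (ii) we have $dy+\A y\,dt=\mu v\,dt+\B y\,dW$. Apply It\^o's formula to the nonnegative quantity $((\Xi^{2s}-1)y,y)$. Since $0\le\mu(\Xi^{2s}-1)\le\Lambda^2$, we get
\[
c\,\E\int_0^T\|\Xi^s\Lambda y\|^2dt\le C\E\int_0^T\big(\|\Lambda y\|^2+\|\Lambda v\|\|\Lambda y\|\big)dt\le C\|(f,g)\|_{2,2}^2.
\]
Now use \eqref{twisted} and $\Theta\le K^{-s}\Xi^s$. For the remaining term, $\|\mu\Theta v\|_{-1,2}\le CK^{-1}\sqrt\mu\,\|v\|$, and $\sqrt\mu\,v$ is controlled by the energy estimate.

For (i), test $(\zeta+\A)y=\mu v$ with $(\Xi^{2s}-1)y$ and take real parts. The same bounds apply.
\end{proof}

\section{Resolvent estimates for the discrete operator $A_h$}\label{sec:res}

The following lemma will be used twice. In both applications, $\nu$ parametrizes a segment of exponents, and $\NN_\nu(K)$ is one plus the norm of a solution operator damped at rate $(K\ell)^{-2}$.

\begin{lemma}\label{boot}
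Consider a family of problems, each with a length $\ell$ and numbers $\NN_\nu(K)\in[1,\infty)$ for $\nu\in[0,1]$ and $K\in[1,\infty]$. Let $\beta,s>0$. Suppose that, with constants independent of the problem and of $K$,
\begin{enumerate}
\item[(a)] $\NN_0(\infty)\le C$ and $\NN_\nu(K)\le C\NN_\nu(\infty)$;
\item[(b)] $\NN_{(1-t)\nu+t}(K)\le C\NN_\nu(K)^{1-t}\NN_1(K)^t$ for $0<t<1$.
\end{enumerate}
Suppose also that, for finite $K$ and for $\ell$ below a threshold depending only on $K$,
\begin{enumerate}
\item[(c)] $\NN_1(K)\le CK^\beta$;
\item[(d)] $\NN_\nu(\infty)\le C\NN_\nu(K)\big(1+K^{-s(1-\nu)}\NN_\nu(\infty)\big)$.
\end{enumerate}
Then for each $\nu_*<1$ there is $\ell_*>0$ such that $\NN_{\nu_*}(\infty)$ is uniformly bounded for $\ell\le\ell_*$.
\end{lemma}

\begin{proof}
The conclusion holds at $\nu=0$. Suppose it holds at $\nu$, and let $\nu'=(1-t)\nu+t\le\nu_*$ with $\beta t<s(1-\nu_*)$. By (a)--(c), $\NN_{\nu'}(K)\le C'K^{\beta t}$ for small $\ell$, with $C'$ independent of $K$. Fix $K$ so large that the last term of (d), at $\nu'$, can be absorbed. This proves the conclusion at $\nu'$. Every step of length less than $s(1-\nu_*)^2/\beta$ is allowed, so finitely many steps reach $\nu_*$.
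\end{proof}

\begin{theorem}\label{res}
For $q\in[2,\infty)$, $\Re\zeta\ge0$, $\zeta\neq0$ and integers $-1\le i\le j\le1$,
\[
\|(\zeta+A_h)^{-1}P_hf\|_{j,q}\le C|\zeta|^{-1+(j-i)/2}\|f\|_{i,q},
\]
uniformly over all meshes and over $\mathcal C$.
\end{theorem}

\begin{proof}
We start with $(i,j)=(-1,1)$. The case $q=2$ follows from coercivity. For $h$ bounded below, the general case follows from it by the inverse estimate.

Let $q_1>q>2$, $1/q_\nu=(1-\nu)/2+\nu/q_1$, $\ell=h$ and $\mu=(Kh)^{-2}$. Put
\[
\NN_\nu(K)=1+\sup_{\Re\zeta\ge0}\|(\zeta+\mu+A_h)^{-1}P_h\|_{W^{-1,q_\nu}\to W_0^{1,q_\nu}}.
\]
Condition (a) of Lemma \ref{boot} is clear, and (b) is complex interpolation. Lemma \ref{weighted} and \eqref{amalgam}, with $\kappa=c_0/(Kh)$, give (c) with $\beta=d/2$.

For (d), let $\|f\|_{-1,q_\nu}=1$ and set
\[
v=(\zeta+\mu+A_h)^{-1}P_hf,\qquad\tilde f=(\zeta+\mu+\A)v=P_hf+(1-P_h)\A v,\qquad y=(\zeta+\A)^{-1}\tilde f-v.
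\]
Then $\|\tilde f\|_{-1,q_\nu}+\|y\|_{1,q_\nu}\le C\NN_\nu(K)$ by \eqref{contres}. Splitting the spectrum of $\Lambda$ at $1/h$ and using Lemma \ref{proj} gives $\|(1-P_h)x\|_{1,2}\le C\|\Theta x\|_{1,2}$. Hence the operator
\[
(1-P_h)\big[(\zeta+\A)^{-1}-(\zeta+\mu+\A)^{-1}\big]\colon W^{-1,q_\nu}\to W_0^{1,q_\nu}
\]
has norm at most $CK^{-s}$ for $\nu=0$, by Lemma \ref{reg}(i), and at most $C$ for $\nu=1$. By interpolation, $\|(1-P_h)y\|_{1,q_\nu}\le CK^{-s(1-\nu)}\NN_\nu(K)$. Since $(\zeta+\A)y=\mu v$, we have
\[
(\zeta+A_h)^{-1}P_hf=v+P_hy+(\zeta+A_h)^{-1}P_h\A(1-P_h)y.
\]
This proves (d), and Lemma \ref{boot} settles the case $(-1,1)$.

Write $G=(\zeta+A_h)^{-1}P_h$. The identities $\zeta G=P_h-P_h\A G=P_h-G\A P_h$ give the cases $(-1,-1)$ and $(1,1)$. For the cases involving the index $0$, insert $1=J_\delta+(1-J_\delta)$, with $\delta=|\zeta|^{-1/2}$, before or after $G$, and use Lemma \ref{proj}. For $(0,0)$, bound $(1-J_\delta)G$ by the case $(0,1)$, and bound $J_\delta G$ by that case and the first identity.
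\end{proof}

Put $\varphi(z)=(1-r(z))/z$, so that $\varphi(0)=1$.

\begin{corollary}\label{func}
Let $\ell=\max\{h,\sqrt\tau\}$ and $q\in[2,\infty)$. Let $\chi$ be one of $r$, $\varphi$, $(1-\varphi)/z$ and $(1+c_*z)^{-1}$. There is $c_1>0$ such that, for $-1\le i\le j\le1$ and every $(c_1/\ell)$-weight $\rho$,
\[
\|\chi(\tau A_h)P_hx\|_{j,q}\le C\ell^{i-j}\|x\|_{i,q},\qquad\|\rho\chi(\tau A_h)P_hx\|+\ell\|\rho\nabla\chi(\tau A_h)P_hx\|\le C\|\rho x\|.
\]
Moreover, $(1-r(\tau A_h))P_h$ has norm at most $C\tau/\ell^2$, both for $\|\cdot\|_{0,q}$ and for $\|\rho\,\cdot\|$.
\end{corollary}

\begin{proof}
The function $\tilde\chi=(1+z)\chi$ is holomorphic in the right half-plane and near $0$. At infinity it equals a constant plus $O(1/|z|)$ in each sector $|\arg z|\le\phi<\pi/2$. Represent $\tilde\chi(\tau A_h)$ by the Cauchy integral over the boundary of the union of such a sector and a small disc about $0$. If $\phi$ is close to $\pi/2$, then $z(z-\tau A_h)^{-1}$ is bounded on this contour for the norms $\|\cdot\|_{i,q}$ and $\|\rho\,\cdot\|$. This follows from Theorem \ref{res}, Lemma \ref{weighted} and a Neumann series. Hence $\tilde\chi(\tau A_h)$ is bounded for these norms.

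Composing with $(1+\tau A_h)^{-1}$ gives the displayed bounds with $\sqrt\tau$ in place of $\ell$. Inverse estimates give them with $h$ in place of $\ell$.

The last claim is now clear if $\ell=\sqrt\tau$. If $\ell=h$, write $1-r(\tau A_h)=\tau A_h\varphi(\tau A_h)$. By duality, the identity $(A_hv,u)=(a\nabla v,\nabla P_hu)$ shows that $A_h$ has norm at most $Ch^{-2}$ for both norms.
\end{proof}

\section{Fully discrete stochastic maximal regularity}\label{sec:smr}

\subsection{The damped scheme}
Throughout this section, Assumption \ref{ass}(i) and \eqref{stab} hold, and $(p,q)$ is any admissible pair with $p,q\le m_1$. We abbreviate $\|\cdot\|_j=\|\cdot\|_{j,q}$ and $J=J_\ell$, and put
\[
R_n=r(\tau A_n)P_n,\qquad\Phi_n=\varphi(\tau A_n)P_n,\qquad\|x\|_*=\inf_{x=x'+x''}\big(\|x'\|_1+\ell^{-2}\|x''\|_{-1}\big).
\]
Then $P_n-R_n=\tau P_n\A_n\Phi_n$. Corollary \ref{func} holds on each mesh with the common length $\ell$ of Assumption \ref{ass}(i). With Lemma \ref{proj} it gives, for $P\in\{P_n,J\}$,
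\begin{equation}\label{star}
\begin{gathered}
\|x\|_*\le C\ell^{j-1}\|x\|_j\quad(j=-1,0,1),\qquad\|x\|_*\eqsim\|(1+c_*\tau A_n)^{-1}x\|_1\quad(x\in S_n),\\
\|Px\|_*+\ell^{-2}\|(1-P)x\|_{-1}+\|Jx\|_1+\|R_nx\|_1+\|\Phi_nx\|_1\le C\|x\|_*.
\end{gathered}
\end{equation}

Give step $n$ the weight $w_n=\ell^2$ if $n\in\M$, and $w_n=\tau$ otherwise. Divide $[0,T]$ into consecutive closed \emph{blocks} $Q_0,Q_1,\dots$ of $\lceil\ell^2/\tau\rceil$ steps each, the last possibly shorter. The steps of one block have total weight at most $C\ell^2$.

For $0\le\mu\le\ell^{-2}$ and $\alpha=e^{-\mu\tau}$, consider
\begin{equation}\label{Y}
Y_{n+1}=P_{n+1}\Big(\alpha R_nY_n+w_nf_n+\int_{I_n}(\alpha\B_nR_nY_n+g)\,dW\Big),\qquad Y_0=0,
\end{equation}
where $f_n$ is $\F_{t_{n+1}}$-measurable. Let $\Sol_{p,q}(\mu)<\infty$ be the norm of $(f,g)\mapsto Y$ with respect to
\[
\|(f,g)\|_w^p=\E\sum_{n<N}w_n\|f_n\|_{-1}^p+\E\int_0^T\|g\|_0^p\,dt,\qquad\|Y\|_\tau^p=\E\sum_{n\le N}\tau\|Y_n\|_*^p.
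\]
If $\mu=0$ and $w_nf_n=\int_{I_n}f\,dt$, then $U_n=R_nY_n$ solves \eqref{scheme}, and $\|(f,g)\|_w\le\|(f,g)\|_{p,q}$.

The sequence $e^{\mu t_n}Y_n$ solves the undamped scheme, with the data of step $n$ multiplied by $e^{\mu t_{n+1}}$. Applying the undamped estimate up to each time $t_n$ and summing by parts against $e^{-p\mu t_n}$ gives
\begin{equation}\label{mono}
\Sol_{p,q}(\mu)\le\Sol_{p,q}(0).
\end{equation}

We first relate \eqref{Y} to continuous processes. Write $\|u\|_\sharp^p=\ell^2\sum_j\E\sup_{Q_j}\|u\|_*^p$.

\begin{lemma}\label{embed}
\begin{enumerate}
\item[(i)] If $v(0)=0$ and $dv+\mu v\,dt=\tilde F\,dt+\tilde G\,dW$, then
\[
\|v\|_\sharp\le C\big(\|v\|_{\LL^p(W_0^{1,q})}+\|(\tilde F,\tilde G)\|_{p,q}\big).
\]
\item[(ii)] Let $Y$ solve \eqref{Y}, and put $E=\|Y\|_\tau+\|(f,g)\|_w$. There is a process $v$ as in {\rm(i)} with $\|v\|_{\LL^p(W_0^{1,q})}+\|(\tilde F,\tilde G)\|_{p,q}\le CE$, such that
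\[
b_n=\|Y_n\|_*+\|v(t_n)\|_1+\ell^{-2}\|v(t_n)-R_nY_n\|_{-1}
\]
satisfies $\ell^2\sum_j\E\max_{t_n\in Q_j}b_n^p\le CE^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $t'\in Q_{j-1}$ and $t\in Q_j$, variation of constants and \eqref{star} give
\[
\|v(t)\|_*\le\|v(t')\|_*+\ell^{-2}\int_{t'}^t\|\tilde F\|_{-1}\,d\xi+C\ell^{-1}\Big\|\int_{t'}^te^{\mu(\xi-t')}\tilde G\,dW(\xi)\Big\|_0.
\]
Take the supremum in $t$, apply the BDG and H\"older inequalities, average over $t'$, and sum over $j$. For $j=0$, use $t'=0$.

(ii) Write $Y_{n+1}=\alpha Y_n+w_nF_n+\int_{I_n}G\,dW$, where
\[
w_nF_n=-\alpha\tau P_n\A_n\Phi_nY_n-\alpha(1-P_{n+1})R_nY_n+w_nP_{n+1}f_n,\qquad G=P_{n+1}(\alpha\B_nR_nY_n+g).
\]
The term containing $1-P_{n+1}$ vanishes unless $n\in\M$. Hence
\begin{equation}\label{FG}
\|F_n\|_{-1}\le C(\|Y_n\|_*+\|f_n\|_{-1}),\qquad\|G\|_0\le C(\|Y_n\|_*+\|g\|_0)\quad\text{on }I_n.
\end{equation}
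Extend $Y$ to $[t_n,t_{n+1})$ by $Y(t)=e^{-\mu(t-t_n)}Y_n+e^{\mu(t_{n+1}-t)}\int_{t_n}^tG\,dW$. This process jumps by $w_nF_n$ at $t_{n+1}$.

Repeat the argument of (i), with $t'$ a grid point and with the jumps in place of the drift. The terms $\|Y_n\|_*$ coming from $F_n$ have coefficients $Cw_n/\ell^2$, whose sum over two blocks is bounded. The discrete Gronwall lemma removes them. Thus $\|Y\|_\sharp\le CE$, and then $\|(F,G)\|_w\le CE$ by \eqref{FG}.

To remove the jumps, put
\[
z(t)=\sum_{t_{n+1}\le t}e^{-(t-t_{n+1})/\ell^2}w_nF_n,\qquad v=J(Y-z).
\]
Then $\tilde F=(\ell^{-2}-\mu)Jz$, and $\tilde G=e^{\mu(t_{n+1}-t)}JG$ on $I_n$. H\"older's inequality on blocks and Young's convolution inequality give
\[
\ell^2\sum_j\sup_{Q_j}\|\ell^{-2}z\|_{-1}^p\le C\sum_nw_n\|F_n\|_{-1}^p.
\]
All claims now follow from \eqref{star}.
\end{proof}

\begin{lemma}\label{energy}
$\Sol_{2,2}(0)\le C$.
\end{lemma}

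\begin{proof}
Put $\iota_0=0$, $\iota_{n+1}=w_nP_{n+1}f_n$, $V_n=Y_n-\iota_n$ and $Z_n=(1+c_*\tau A_n)^{-1}Y_n$. The projection $P_{n+1}$ is an $L^2$-contraction, and $\|\B_nx\|^2\le2\theta(A_nx,x)$ on $S_n$. By It\^o's isometry and \eqref{stab},
\[
\E\|V_{n+1}\|^2-C\E\int_{I_n}\|g\|^2dt\le\E(\Gamma_{2,\theta_1}(\tau A_n)Y_n,Y_n)\le\E(Z_n,Y_n).
\]
On the other hand,
\[
(Z_n,Y_n)+c_*\tau(A_nZ_n,Z_n)=2(Z_n,Y_n)-\|Z_n\|^2\le\|V_n\|^2+2(Z_n,\iota_n).
\]
Sum over $n$, and use \eqref{star} and Lemma \ref{embed}(ii):
\[
\|Y\|_\tau^2\le C\|(f,g)\|_w^2+C\E\sum_nw_nb_{n+1}\|f_n\|_{-1}\le C\big(\|Y\|_\tau+\|(f,g)\|_w\big)\|(f,g)\|_w.\qedhere
\]
\end{proof}

\subsection{A polynomial bound}
Let $T_nx=P_{n+1}(R_nx+\int_{I_n}\B_nR_nx\,dW)$ be one step of the homogeneous undamped scheme.

\begin{lemma}\label{growth}
Let $|\cdot|$ be a norm on $L^q$ and let $D\ge1$. Suppose that $|x|\le C\|x\|_0$, and that $\|J_{\eps\ell}x\|_0\le C_\eps D|x|$ for $0<\eps\le1$. Suppose also that
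\[
\big\||T_{n-1}\cdots T_ix|\big\|_{L^p(\Omega)}\le Ce^{\omega(t_n-t_i)}\big\||x|\big\|_{L^p(\Omega)}
\]
for all $\F_{t_i}$-measurable $x\in S_i$. If $-\frac14\ell^{-2}\le\omega<\mu$, then
\[
\Sol_{p,q}(\mu)\le\frac{CD}{(\mu-\omega)\ell^2}.
\]
Without these hypotheses, $\Sol_{p,q}(0)$ is bounded in terms of an upper bound for $T/\ell^2$.
\end{lemma}

\begin{proof}
In this proof, $[x]_j$ denotes the $L^p(\Omega)$-norm of $\|x\|_j$. For $\F_{t_n}$-measurable $x$, Corollary \ref{func} gives
\begin{equation}\label{Tn}
[T_nx]_0\le C\min\{[x]_0,\ell^{-1}[x]_{-1}\}.
\end{equation}
Apply the second bound to $(1-J_{\eps\ell})x$ and the first to $J_{\eps\ell}x$. For a small fixed $\eps$,
\[
[T_nx]_0\le\tfrac12[x]_0+CD\big\||x|\big\|_{L^p(\Omega)}.
\]
Since $e^{\omega\tau}\ge3/4$, iteration and the hypothesis give
\begin{equation}\label{hom}
[T_{n-1}\cdots T_ix]_0\le CDe^{\omega(t_n-t_i)}[x]_0.
\end{equation}

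Consider the undamped scheme, with data of norm $b$ supported in the block starting at $t_i$. With $V_n$ and $\iota_n$ as in Lemma \ref{energy},
\[
V_{n+1}-V_n=(P_{n+1}R_n-1)V_n+T_n\iota_n+\int_{I_n}P_{n+1}(\B_nR_nV_n+g)\,dW.
\]
By Corollary \ref{func}, $\|(P_{n+1}R_n-1)x\|_0\le Cw_n\ell^{-2}\|x\|_0$ on $S_n$. Sum the recursion and use \eqref{Tn} and the BDG and H\"older inequalities. Within a bounded number of blocks after $t_i$, we obtain
\[
[V_n]_0^2\le C\ell^{-2}\sum_{i\le j<n}w_j[V_j]_0^2+C(\ell^{1-2/p}b)^2.
\]
Thus $[V_n]_0\le C\ell^{1-2/p}b$ there. We also have $\|V_n\|_*\le C\ell^{-1}\|V_n\|_0$ and $\|\iota\|_\tau\le Cb$. This proves the last assertion.

One step after the end of the block the evolution is homogeneous, so \eqref{hom} applies. The part of $\|Y\|_\tau$ on the $j$th following block is therefore at most $CDe^{\omega j\tau\lceil\ell^2/\tau\rceil}b$. Insert the damping factors and sum over the blocks of the data by Young's convolution inequality.
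\end{proof}

\begin{lemma}\label{step}
Let $0<\delta\le\delta_0$, where $\delta_0$ is a small constant, and let $\ell$ be sufficiently small in terms of $\delta$. For every $(\delta/\ell)$-weight $\rho$ and every $\F_{t_n}$-measurable $u\in S_n$,
\[
\E\big(\|\rho T_nu\|^{m_1}\,\big|\,\F_{t_n}\big)\le(1+C\delta w_n/\ell^2)\|\rho u\|^{m_1}.
\]
\end{lemma}

\begin{proof}
We freeze all $\F_{t_n}$-measurable quantities. Put $e=m_1/2$, $\eps=\sqrt\tau/\ell$ and $v=\rho u$, and assume $\|v\|=1$. Let $\Pi=P_n$ if $n\notin\M$, and $\Pi=1$ otherwise. Set
\[
X_1=P_n-R_n,\qquad X_2=\sqrt\tau\,\Pi\B_nR_n.
\]
For $|z|\le c/\delta$, Lemma \ref{weighted} and Corollary \ref{func} bound $\rho^zX\rho^{-z}$ on $L^2$. The bound is $C\eps^2$ for $X=X_1$, $C\eps$ for $X=X_2$, and $C$ for $X=P_n$ or $P_{n+1}$. By the Schwarz lemma, $\|\rho X\rho^{-1}-X\|$ is at most $C\delta\eps^2$, $C\delta\eps$ and $C\delta$, respectively. In particular,
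\[
\|(1-P_n)v\|\le C\delta,\qquad\|\rho P_{n+1}\rho^{-1}\|\le1+C\delta.
\]

The second bound accounts for a mesh change. It therefore suffices to prove
\begin{equation}\label{gauss}
\E\Big\|x+\sum_i\gamma_iy_i\Big\|^{2e}\le1+C\delta\eps^2,\qquad x=v-\rho X_1\rho^{-1}v,\quad y=\rho X_2\rho^{-1}v.
\end{equation}
Here $y_i$ are the coordinates of $y$ in an orthonormal basis of $H$, and the $\gamma_i$ are independent standard Gaussians.

Let $x^0=(1-P_n)v+R_nv$ and $y^0=X_2v$. Then $\|x-x^0\|\le C\delta\eps^2$ and $\|y-y^0\|\le C\delta\eps$. The squared norm in \eqref{gauss} equals $S+S'$, where
\[
S=\|x\|^2+\Big\|\sum\gamma_iy_i\Big\|^2,\qquad S'=2\sum\gamma_i(x,y_i),\qquad|S'|\le S.
\]

Diagonalizing the Gram matrix of the $y_i$ shows that $S$ is a convex combination of copies of $\|x\|^2+\|y\|^2\gamma^2$. Expand $P_nv$ in an orthonormal eigenbasis of $\tau A_n$, with coefficients $v_j$ and eigenvalues $\lambda_j$. Then $\|y^0\|^2\le2\theta\sum\lambda_jr(\lambda_j)^2v_j^2$. Minkowski's inequality and \eqref{stab} give
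\begin{equation}\label{Sbound}
\|S\|_{L^e(\Omega)}\le\|(1-P_n)v\|^2+\sum_j\Gamma_{m_1,\theta}(\lambda_j)v_j^2+C\delta\eps^2\le1+C\delta\eps^2.
\end{equation}

Next, $(x^0,y^0)=\sqrt\tau(R_nv,\B_nR_nv)+((1-P_n)v,y^0)$. By \eqref{skew}, its norm in $H$ is at most $C\delta\eps+C_\delta\ell\eps$. For small $\ell$, the Gaussian variable $S'$ therefore has standard deviation at most $C\delta\eps$.

Replacing all $\gamma_i$ by $-\gamma_i$ preserves $S$ and changes the sign of $S'$. Since $(1+t)^e+(1-t)^e\le2+Ct^2$ for $|t|\le1$, we get
\[
\E(S+S')^e\le\E S^e+C\E\big[S^{e-1}\min\{|S'|,\,|S'|^2/\|x\|^2\}\big].
\]
All moments of $S$ are bounded, and $\|x\|\ge1-C\eps^2$. If $\|x\|\ge1/2$, the last term is at most $C\delta^2\eps^2$. Otherwise $\eps$ is bounded below, and the term is at most $C\delta\eps\le C\delta\eps^2$. This proves \eqref{gauss}.
\end{proof}

\begin{corollary}\label{poly}
If $K\ge1$ and $\ell$ is sufficiently small in terms of $K$, then $\Sol_{p,q}((K\ell)^{-2})\le CK^{d+2}$.
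\end{corollary}

\begin{proof}
Let $\kappa=\delta/\ell$ and apply Lemma \ref{step} to the weights $\rho_y$. Since $p,q\le m_1$, the inequalities of Jensen and Minkowski give
\[
\E\big(|T_nu|_\kappa^p\,\big|\,\F_{t_n}\big)^{1/p}\le(1+C\delta w_n/\ell^2)|u|_\kappa.
\]
By \eqref{amalgam} and Lemma \ref{weighted}, the hypotheses of Lemma \ref{growth} hold for $|\cdot|_\kappa$, with $D=\delta^{-d/2}$ and $\omega=C\delta/\ell^2$. Take $\delta=cK^{-2}$, with $c$ so small that $\omega\le(K\ell)^{-2}/2$.
\end{proof}

\subsection{Comparison with the continuous equation}
In this subsection, \eqref{damped} has the coefficients $(a^n,\sigma^n)$ on $I_n$, and $\mu=(K\ell)^{-2}$. Given data for \eqref{damped}, define $u$, $v$ and $y=u-v$ as in Lemma \ref{reg}(ii), and write $y_n=y(t_n)$. The truncation error $(e,e')$ of $y$ is defined by
\begin{align*}
w_ne_n&=P_n\A_n\int_{I_n}(\Phi_ny_n-y)\,dt+\mathbf 1_\M(n)(1-P_n)\Big(y_n-\int_{I_n}\A_ny\,dt\Big),\\
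e'&=\B_n(y-R_ny_n)\quad\text{on }I_n.
\end{align*}
For $n\notin\M$ we have $P_{n+1}(1-P_n)=0$. Hence, for every $n$,
\begin{equation}\label{trunc}
P_{n+1}y_{n+1}=P_{n+1}\Big(R_ny_n+w_ne_n+\mu\int_{I_n}v\,dt+\int_{I_n}(\B_nR_ny_n+e')\,dW\Big).
\end{equation}

Fix an admissible pair $(p_1,q_1)$ with $p_1,q_1\le m_1$. Define $(p_\nu,q_\nu)$ by
\[
(1/p_\nu,1/q_\nu)=(1-\nu)(1/2,1/2)+\nu(1/p_1,1/q_1).
\]

\begin{lemma}\label{consistency}
Let $\ell\le\ell_0(K)$. For the exponents $(p_\nu,q_\nu)$, the linear map from the data of \eqref{damped} to $(e,e')$, measured in $\|\cdot\|_w$, has norm at most $CK^{-s(1-\nu)}$.
\end{lemma}

\begin{proof}
By interpolation it suffices to treat the endpoints. By \eqref{star},
\[
\|(e,e')\|_w\le C\big(\|y\|_{\LL^p(W_0^{1,q})}+\|y\|_\sharp\big).
\]
Proposition \ref{cont} and Lemma \ref{embed}(i), applied to $u$ and $v$, therefore settle $\nu=1$.

Let $p=q=2$, and let the data have norm one. Now $\|x\|_*\eqsim\|\min\{\Lambda,\ell^{-2}\Lambda^{-1}\}x\|$. Splitting the spectrum at $1/\ell$ and using Lemma \ref{proj} gives
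\begin{equation}\label{theta}
\begin{gathered}
\ell^2\|x\|_*\le C\|\Theta x\|_{-1},\qquad\ell\|x\|_*\le C\|\Theta x\|_0,\\
\|(1-P_n)x\|_{\pm1}\le C\|\Theta x\|_{\pm1},\qquad\|(1-P_n)x\|_{-1}\le C\ell^2\|\Theta x\|_*.
\end{gathered}
\end{equation}
Lemmas \ref{reg}(ii) and \ref{embed}(i) give $\|\Theta y\|_\sharp\le CK^{-s}$. With the second line of \eqref{theta}, this bounds the contribution of the terms containing $\mathbf 1_\M$ by $CK^{-s}$.

For the other terms, let $\chi\in\{r,\varphi\}$ and $\chi_1=(1-\chi)/z$. We have
\[
x-\chi(\tau A_n)P_nx=(1-P_n)x+\tau\chi_1(\tau A_n)P_n\A_nP_nx.
\]
By Corollary \ref{func} and \eqref{theta}, for $t\in I_n$,
\[
\|y(t)-\chi(\tau A_n)P_ny_n\|_1\le C\big(\|\Theta y(t)\|_1+\|\Theta\A_ny(t)\|_{-1}+\|y(t)-y_n\|_*\big).
\]
The first line of \eqref{theta} gives
\[
\|y(t)-y_n\|_*\le C\ell^{-2}\int_{I_n}\|\Theta(\mu v-\A_ny)\|_{-1}\,dt'+C\ell^{-1}\Big\|\int_{t_n}^t\Theta\B_ny\,dW\Big\|.
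\]
Since $\tau\le\ell^2$, Lemma \ref{reg}(ii) bounds all these terms by $CK^{-s}$ in $L^2(\Omega\times(0,T))$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\emph{Step 1: bound for $\Sol_{p,q}(0)$ when $\ell$ is small.} For $p=2$ this is Lemma \ref{energy}. If $p>2$, then, since $m_1>\max\{p,q\}$, we can choose $(p_1,q_1)$ so that $(p,q)=(p_{\nu_*},q_{\nu_*})$ with $\nu_*<1$. Put
\[
\NN_\nu(K)=1+\Sol_{p_\nu,q_\nu}((K\ell)^{-2}).
\]
We verify the hypotheses of Lemma \ref{boot}. Condition (a) is Lemma \ref{energy} and \eqref{mono}. Condition (b) follows from \eqref{star} by interpolating the linear map from the data to $(\nabla(1+c_*\tau A_n)^{-1}Y_n)_n$. Condition (c) is Corollary \ref{poly}.

For (d), use the exponents $(p_\nu,q_\nu)$, and let $Y$ solve \eqref{Y} with $\|(f,g)\|_w=1$. The process $v$ of Lemma \ref{embed}(ii) solves \eqref{damped} with the data $(\tilde F+\A v,\tilde G-\B v)$, whose norm is at most $C\NN_\nu(K)$. Form $y$ and $(e,e')$ from these data, and set
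\[
\widetilde Y_n=Y_n+P_ny_n.
\]
By Proposition \ref{cont} and Lemma \ref{embed}(i), $\|\widetilde Y\|_\tau\le C\NN_\nu(K)$.

Put $\psi(t)=1-e^{-\mu(t_{n+1}-t)}$ on $I_n$. Variation of constants gives
\[
\mu\int_{I_n}v\,dt=(1-\alpha)v(t_n)+\int_{I_n}\psi\tilde F\,dt+\int_{I_n}\psi\tilde G\,dW.
\]
Adding \eqref{Y} and \eqref{trunc}, we see that $\widetilde Y$ solves the undamped scheme with data $(f+f',g+g')$, where
\begin{align*}
w_nf_n'&=w_ne_n+(1-\alpha)\big(v(t_n)-R_nY_n\big)+\int_{I_n}\psi\tilde F\,dt,\\
g'&=e'+\psi\tilde G-(1-\alpha)\B_nR_nY_n.
\end{align*}
We have $0\le\psi\le1-\alpha\le\mu\tau$ and $\mu\ell^2=K^{-2}$. Lemmas \ref{consistency} and \ref{embed}(ii) therefore give
\[
\|(f',g')\|_w\le C\big(K^{-s(1-\nu)}+K^{-2}\big)\NN_\nu(K).
\]
The undamped solution with data $(f,g)$ is $\widetilde Y$ minus the undamped solution with data $(f',g')$. This proves (d). Hence $\Sol_{p,q}(0)\le C$ for $\ell\le\ell_*$. So far the constants depend on $T$ only through Proposition \ref{cont}.

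\smallskip
\emph{Step 2: $\ell>\ell_*$.} For bounded $T$, use the last assertion of Lemma \ref{growth}. Suppose that the $\sigma^n$ are divergence free. Then $(\B_nR_nu,R_nu)=0$, and the computation in \eqref{Sbound} without a weight gives
\[
\E\big(\|T_nu\|^{m_1}\,\big|\,\F_{t_n}\big)^{2/m_1}\le\max_j\Gamma_{m_1,\theta}(\lambda_j)\|u\|^2\le(1+c\tau)^{-1}\|u\|^2.
\]
The last step uses \eqref{stab} and Poincar\'e's inequality. Since $\ell>\ell_*$ and $\tau\le\ell^2$, Lemma \ref{growth} applies with the $L^2$-norm, $D=C$, $\omega=-c'/\ell^2$ and $\mu=0$. So $\Sol_{p,q}(0)\le C$, independently of $T$.

\smallskip
\emph{Step 3: conclusion.} Take $\mu=0$ and $w_nf_n=\int_{I_n}f\,dt$. Since $\|U_n\|_1\le C\|Y_n\|_*$, the second term of \eqref{est} is bounded. Let $v$ and $b_n$ be as in Lemma \ref{embed}(ii). By \eqref{trace},
\[
\|U_n-v(t_n)\|_\Tr^p\le C\|U_n-v(t_n)\|_{-1}\|U_n-v(t_n)\|_1^{p-1}\le C\ell^2b_n^p.
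\]
Lemma \ref{embed}(ii) bounds $\ell^2\E\max_nb_n^p$, and Lemma \ref{lift} bounds $\E\sup_t\|v(t)\|_\Tr^p$. This proves the maximal estimate. The case $T=\infty$ follows by monotone convergence.\qed

\section{Sharpness}\label{sec:sharp}

\subsection{Frequent mesh changes}
As in Dupont's example \cite{Dup}, we alternate between two meshes. Here they differ only in thin layers. Repeated projection drives the solution towards zero inside these layers but not between them, and this creates a large gradient.

\begin{proof}[Proof of Theorem \ref{sharp}(i)]
Assume $0\in\O$. The gradient estimate in \eqref{est} is invariant under parabolic scaling, so we use a small dimensional multiple of $h$ as the unit of length. In the new units $\tau\le\Delta$ are small, the domain contains a ball of radius comparable to $1/h$, and the time horizon is comparable to $h^{-2}$.

\emph{Step 1: the meshes.} Let $\mathcal K'$ come from the Kuhn triangulation of $\Z^d$. Let $\mathcal K''$ come from its image under the shear $x\mapsto x+\frac12\beta(x_2)e_1$, where $\beta$ is piecewise linear, equals $1$ on $4\Z$ and vanishes at the other integers. In both cases we keep the simplices inside the domain. Denote the finite element spaces by $S'$ and $S''$.

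Put $Z=\{z\in\Z^d:z_2\in4\Z\}$ and $\delta^2v(z)=v(z+e_1)-2v(z)+v(z-e_1)$. Let $z\in Z$, $v\in S'$ and $v''\in S''$. The function $v''$ is affine on the segment from $z-e_1/2$ to $z+e_1/2$. Hence $\frac12\delta^2v(z)$ is the second difference of $v-v''$ at $z$ with step $1/2$. Equivalence of norms in finite dimensions gives
\begin{equation}\label{rigid}
\sum_{z\in Z}|\delta^2v(z)|^2\le C\operatorname{dist}_{L^2}(v,S'')^2,\qquad v\in S'.
\end{equation}

\emph{Step 2: a test function.} Fix $0\ne\phi\in C_c^\infty(\R^d)$. Let $L=c_2\min\{\Delta^{-1/4},h^{-1}\}$, with a small constant $c_2$ to be chosen. By taking $c$ small in the theorem, we may assume that $L$ is large. Put
\[
u=(\partial_1^2\phi)(\cdot/L),\qquad c_z=L^2\delta^2[\phi(\cdot/L)](z),\qquad\psi=\sum_{z\in Z}c_z\psi_{z+2e_2},
\]
where $\psi_x$ is the hat function of $\mathcal K'$ at $x$, which has integral one. The shear is the identity on the supports of these hat functions, so $\psi\in S'\cap S''$. Since $c_z=u(z)+O(1/L)$, we have $(u,\psi)\gtrsim L^d$ and $\|\psi\|\lesssim L^{d/2}$.

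For $v\in S'$, the difference $(v,\psi_{z+2e_2})-v(z)$ is bounded by the $L^q$-norm of $\nabla v$ near $z$. Summation by parts gives $\sum c_zv(z)=L^2\sum\phi(z/L)\delta^2v(z)$. With \eqref{rigid}, we obtain
\begin{equation}\label{test}
|(v,\psi)|\le CL^{d/q'}\|v\|_{1,q}+CL^{2+d/2}\operatorname{dist}_{L^2}(v,S''),\qquad v\in S'.
\end{equation}

\emph{Step 3: forcing.} Let $t_*$ be a multiple of $\Delta$ in $[\eps L^2,2\eps L^2]$. Up to time $t_*$, use $\mathcal K'$ and take $g=L^{-1}u$, times a fixed unit vector of $H$. Afterwards let $g=0$. Then
\[
\|(0,g)\|_{p,q}\le CL^{d/q-1+2/p}.
\]
The bound $|1-r(\lambda)^n|\le C\sqrt{n\lambda}$ gives $\|(1-r(\tau A_h)^n)P_hu\|\le C\sqrt\eps L^{d/2}$ on $\mathcal K'$ for $t_n\le t_*$. For a small fixed $\eps$ it follows that $(r(\tau A_h)^nP_hu,\psi)\gtrsim L^d$. By It\^o's isometry, the solution $U_*$ at time $t_*$ satisfies
\[
\E(U_*,\psi)^2\gtrsim L^{2d},\qquad\E\|U_*\|^2\lesssim L^d.
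\]

\emph{Step 4: alternation.} After $t_*$, switch meshes at every multiple of $\Delta$. The norm $\|U_n\|$ does not increase. The projections preserve $(U_n,\psi)$, and $\|1-r(\tau A_n)\|\le C\tau$ on $S_n$. Thus, for a small fixed $\eps'$,
\[
\E(U_n,\psi)^2\gtrsim L^{2d}\qquad\text{for }t_*\le t_n\le t_*+\eps'.
\]
Let $\mathcal I$ be the set of these $n$ with $\mathcal K_n=\mathcal K'$. Then $\tau|\mathcal I|\eqsim1$.

By Pythagoras' theorem, $\sum_{t_n\ge t_*}\|(1-P_{n+1})U_n\|^2\le\|U_*\|^2$. Each $U_n$ differs by at most $C\Delta\|U_*\|$ from the last iterate before the next change. Hence
\[
\E\sum_{n\in\mathcal I}\tau\operatorname{dist}_{L^2}(U_n,S'')^2\le C\Delta L^d.
\]
Apply \eqref{test} to $U_n$ and take the $L^2$-norm over $\Omega\times\mathcal I$. By H\"older's inequality,
\[
L^d\le CL^{d/q'}\Big(\E\sum_n\tau\|U_n\|_{1,q}^p\Big)^{1/p}+CL^{2+d}\Delta^{1/2}.
\]
For small $c_2$ the last term can be absorbed. The constant in \eqref{est} is therefore at least a fixed multiple of $L^{1-2/p}$. Undoing the scaling proves the claim.
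\end{proof}

\subsection{Transport noise}

\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
We may assume $\theta>0$ and $|\sigma(0)|^2=2\theta$. Let $h=\tau\to0$, and rescale space by $\sqrt\tau$ and time by $\tau$. In the new variables, take $g=u_0\in C_c^\infty(\R^d)$ on the first step and $g=0$ afterwards. Realize the Brownian increments as fixed independent standard Gaussians $\gamma_j$.

The rescaled finite element spaces are asymptotically dense in $H^1(\R^d)$. Let $\A=-\nabla\cdot\nabla$ on $\R^d$. By C\'ea's lemma, $(1+A_h)^{-1}P_h\to(1+\A)^{-1}$ strongly from $L^2$ to $H^1$. Since $(1+\lambda)r(\lambda)$ is a continuous function of $(1+\lambda)^{-1}\in[0,1]$, also $r(A_h)P_h\to r(\A)$ in this sense. By induction, $U_n$ converges pathwise in $H^1$ to
\[
u_n=\gamma_0\prod_{j=1}^{n-1}\big(1+\gamma_j\,\sigma(0)\cdot\nabla\big)\,r(\A)^nu_0.
\]
By \eqref{est} and Fatou's lemma, $\sum_{n\ge1}\E\|\nabla u_n\|_{L^q}^p\le C\|u_0\|_{L^q}^p$. This extends to complex $u_0$.

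Take $u_0(x)=e^{i\xi\cdot x}\phi(\eps x)$, where $0\ne\phi\in C_c^\infty(\R^d)$, $\xi$ is parallel to $\sigma(0)$ and $|\xi|^2=\lambda$. Let $\eps\to0$ and use Fatou's lemma again. We obtain
\[
\lambda^{p/2}|r(\lambda)|^p\sum_{n\ge0}\Gamma_{p,\theta}(\lambda)^{np/2}\le C.
\]Hence $\Gamma_{p,\theta}(\lambda)<1$ if $r(\lambda)\neq0$. If $r(\lambda)=0$, then $\Gamma_{p,\theta}(\lambda)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

\bibitem{BCL} G. Bai, J. Cui and Buyang Li. Maximal $L^p$-$L^q$ regularity of finite element methods for stochastic parabolic equations in polygonal domains. arXiv:2610.25275.

\bibitem{CK} J. Choi and D. Kim. Weighted $L_{p,q}$-estimates for higher order elliptic and parabolic systems with $\mathrm{BMO}_x$ coefficients on Reifenberg flat domains. \emph{Calc. Var. Partial Differential Equations} 58 (2019); arXiv:1705.02632.

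\bibitem{DDW} J. Douglas, T. Dupont and L. Wahlbin. The stability in $L^q$ of the $L^2$-projection into finite element function spaces. \emph{Numer. Math.} 23 (1975), 193--197.

\bibitem{Du} K. Du. $W^{2,p}$-solutions of parabolic SPDEs in general domains. \emph{Stochastic Process. Appl.} 130 (2020), 1--19.

\bibitem{Dup} T. Dupont. Mesh modification for evolution equations. \emph{Math. Comp.} 39 (1982), 85--107.

\bibitem{EJ} K. Eriksson and C. Johnson. Adaptive finite element methods for parabolic problems I: A linear model problem. \emph{SIAM J. Numer. Anal.} 28 (1991), 43--77.

\bibitem{EN} F. Evangelopoulos-Ntemiris. Fully discrete stochastic maximal regularity and $H^\infty$-calculus for second-order elliptic operators. arXiv:2609.07436.

\bibitem{EV} F. Evangelopoulos-Ntemiris and M. Veraar. Discrete stochastic maximal regularity. arXiv:2505.22145.

\bibitem{GM} I. Gy\"ongy and A. Millet. On discretization schemes for stochastic evolution equations. \emph{Potential Anal.} 23 (2005), 99--134.

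\bibitem{JK} D. Jerison and C. E. Kenig. The inhomogeneous Dirichlet problem in Lipschitz domains. \emph{J. Funct. Anal.} 130 (1995), 161--219.

\bibitem{Kry99} N. V. Krylov. An analytic approach to SPDEs. In \emph{Stochastic Partial Differential Equations: Six Perspectives}, Amer. Math. Soc., 1999, 185--242.

\bibitem{Kry11} N. V. Krylov. On the It\^o--Wentzell formula for distribution-valued processes and related topics. \emph{Probab. Theory Related Fields} 150 (2011), 295--319.

\bibitem{LX} Binjie Li and X. Xie. Stability and convergence of the Euler scheme for stochastic linear evolution equations in Banach spaces. Available on arXiv.

\bibitem{LZ1} Binjie Li and Q. Zhou. Discrete stochastic maximal $L^p$-regularity and convergence of a spatial semidiscretization for a linear stochastic heat equation. Available on arXiv.

\bibitem{LZ2} Binjie Li and Q. Zhou. Pathwise uniform convergence of a full discretization for a three-dimensional stochastic Allen--Cahn equation with multiplicative noise. Available on arXiv.

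\bibitem{LS} Buyang Li and W. Sun. Maximal regularity of fully discrete finite element solutions of parabolic equations. \emph{SIAM J. Numer. Anal.} 55 (2017), 521--542.

\bibitem{NVW} J. van Neerven, M. Veraar and L. Weis. Stochastic maximal $L^p$-regularity. \emph{Ann. Probab.} 40 (2012), 788--812.

\bibitem{Sn} I. Ya. \v Sne\u{\i}berg. Spectral properties of linear operators in interpolation families of Banach spaces. \emph{Mat. Issled.} 9 (1974), 214--229.

\end{thebibliography}

\end{document}
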